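\documentclass[12pt]{amsart}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\Htwo}{\mathbb H^2}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Images of symmetric harmonic maps]{Images of symmetric harmonic maps
from convexity and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Au and Wan for the image of the harmonic
embedding of the complex plane into the hyperbolic plane with Hopf differential
$[z^{2m}-(a+ib)z^{m-1}]dz^2$. The convexity and the area of the image replace the
decay estimates, curvature estimates and trajectory structure used in earlier
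proofs.
\end{abstract}
\maketitle

A harmonic embedding of the complex plane $\Cplx$ into the hyperbolic plane $\Htwo$
with polynomial Hopf differential has an ideal polygon as its image, but the
vertices can rarely be computed. Au and Wan \cite{AW} computed them when the map has
a rotational symmetry of order half the number of vertices. The purpose of this
paper is to give a simpler proof of their theorem.

\begin{mainthm}[Au--Wan]\label{thm-intro}
Let $m\ge1$ be an integer and $a,b\in\R$. Put
$$
\omega=e^{2\pi i/(m+1)},\qquad \nu=\frac{\pi|b|}{2(m+1)},\qquad
\alpha=2\tan^{-1}\left(\frac{\sin(\pi/(m+1))}{\cos(\pi/(m+1))+e^{2\nu}}\right).
$$
If a complete orientation preserving harmonic embedding $u:\Cplx\to\Htwo$ has Hopf
differential equivalent to $[z^{2m}-(a+ib)z^{m-1}]dz^2$, then an isometry of the
Poincar\'e disc carries $u(\Cplx)$ onto the open ideal polygon with vertices
$\omega^j$ and $\omega^je^{i\alpha}$, $0\le j\le m$.
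\end{mainthm}

Here {\em complete\/} refers to the metric $\|\partial u\|^2|dz|^2$, and two
differentials are {\em equivalent\/} if they differ by a conformal automorphism of
$\Cplx$. The number $\nu$ is also an edge length in the $\R$-tree of the
differential; see Remark~\ref{rem-tree}.

The case $b=0$ is due to Shi and Tam \cite{ST}, and the fact that the image is an
ideal polygon is due to Han, Tam, Treibergs and Wan \cite{HTTW}. Starting from this
fact, Au and Wan surround the zeros of the differential by horizontal and vertical
trajectories. They control the images of these by Han's exponential decay estimate
\cite{Han}, the geodesic curvature estimates of \cite{HTTW}, and a further comparison
of length with distance. Gupta \cite{Gupta} later used the same estimates to express
the alternating sum of the truncated side lengths of the polygon by a residue,
without assuming symmetry. His formula implies Theorem~\ref{thm-intro}, and his
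argument is the closest to ours.

As in \cite{AW,Gupta}, we compare the lengths of adjacent sides, and as in
\cite{Gupta} their difference comes from a residue. What changes is the way the sides
are found and measured. We use round circles in $\Cplx$ and the closed form
$\eta=2\re\sqrt\Phi$, where $\Phi$ is the Hopf differential. Because the image has
finite area, $\int|\eta|$ gives the length of the image of a suitable large circle up
to $o(1)$. Because the image is convex, the same form bounds distances from below.
The argument shows along the way that the image is an ideal polygon, so no result
of \cite{AW,Gupta,Han,HTTW} is used. The comparison of image length with $\int|\eta|$
goes back to Wolf \cite{Wolf}, and our use of a closed form of norm at most one is
akin to the flux arguments for minimal graphs of Jenkins and Serrin \cite{JS} and
Collin and Rosenberg \cite{CR}.

Section~\ref{sec-background} fixes notation and proves the two facts that we need
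about the image. Section~\ref{sec-distance} contains the distance estimate, and the
theorem is deduced in Section~\ref{sec-image}.

\section{Background}\label{sec-background}

\subsection{Harmonic embeddings and Hopf differentials}
Unless another model is named, $\Htwo$ is the unit disc with the metric
$g=\sigma^2|dw|^2$, $\sigma=2/(1-|w|^2)$. We write $d$ for hyperbolic distance and
$\ell$ for hyperbolic length. For an orientation preserving harmonic embedding
$u:\Cplx\to\Htwo$, set
$$
H=\|\partial u\|^2=\sigma^2(u)|u_z|^2,\qquad L=\sigma^2(u)|u_{\bar z}|^2,\qquad
\phi=\sigma^2(u)\,u_z\,\overline{u_{\bar z}}.
$$
The Hopf differential is $\Phi=\phi\,dz^2$ and the Jacobian is $J=H-L>0$. From the
definitions,
\begin{equation}\label{eqn-metric}
u^*g=2\re\Phi+(H+L)|dz|^2,\qquad L\le\sqrt{HL}=|\phi|\le H.
\end{equation}

We quote two standard facts. The first is the Bochner formula \cite{SY}
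\begin{equation}\label{eqn-bochner}
\Delta\log H=2J,\qquad \Delta=\partial_x^2+\partial_y^2.
\end{equation}
The second is uniqueness: two complete orientation preserving harmonic embeddings
with the same nonconstant polynomial $\phi$ differ by an isometry of $\Htwo$
(\cite{TW,WA}; see also \cite[Theorem~5.1]{Li}). It serves only to transfer the
symmetry of $\Phi$ to $u$.

From now on, $u$ is complete, $\phi$ is a monic polynomial of degree $2m\ge2$, and
$$
k=m+1,\qquad \Omega=u(\Cplx).
$$

\subsection{Convexity and area of the image}
The following lemma is known, and we include direct proofs by classical methods. The
area comes from Ahlfors' proof of the Schwarz lemma \cite{Ahlfors}. The convexity
comes from viewing $u$ as a Gauss map in Minkowski space, as in \cite{Milnor,CT};
compare also \cite{FS}.

\begin{lem}\label{lem-image}
The domain $\Omega$ has area $2\pi m$ and is convex.
\end{lem}

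\begin{proof}
{\em Area.} On $|z|<R$, the function $\lambda=4R^2/(R^2-|z|^2)^2$ satisfies
$\Delta\log\lambda=2\lambda$ and $\lambda\ge4/R^2$. The quotient $H/\lambda$ tends to
zero at the boundary, so it has an interior maximum. At that point
(\ref{eqn-bochner}) gives $J\le\lambda$, and hence $H=J+L\le\lambda+|\phi|$. Thus
$\max(H/\lambda)=O(R^{2m+2})$ as $R\to\infty$, and $H=O(R^{2m})$ on $|z|=R/2$. Since
also $H\ge|\phi|$, the mean $M(r)$ of $\log H$ over $|z|=r$ is $2m\log r+O(1)$. On the
other hand, (\ref{eqn-bochner}) and the divergence theorem give
$$
\pi rM'(r)=\int_{|z|<r}J\,dx\,dy\longrightarrow\operatorname{Area}(\Omega)
\qquad(r\to\infty).
$$
So the area is $\pi\lim M(r)/\log r=2\pi m$.

{\em Convexity.} Regard $\Htwo$ as the upper hyperboloid in $\R^{2,1}$, oriented by
the coordinates $(x_1,x_2)$. Let $\times$ be the Lorentzian cross product, with the
sign for which $v\mapsto u\times v$ rotates $T_u\Htwo$ by $+\pi/2$. The harmonic map
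equation is $u\times\Delta u=0$, which is the integrability condition for
$$
X_x=u_x-u\times u_y,\qquad X_y=u_y+u\times u_x .
$$
A solution $X:\Cplx\to\R^{2,1}$ satisfies $X_y=u\times X_x$ and
$|X_x|^2=|u_x|^2+|u_y|^2+2J=4H$. It is therefore a spacelike immersion with normal $u$
and complete induced metric $4H|dz|^2$. Its projection $\Pi=(X_1,X_2)$ to the
Euclidean plane preserves orientation and does not decrease lengths. So $\Pi$ is a
covering, hence a diffeomorphism, and $X(\Cplx)$ is the graph of a function
$f:\R^2\to\R$.

The normal to this graph is parallel to $(\nabla f,1)$, which means that
$u=\nabla f\circ\Pi$ in the Klein model. As $J>0$, we get $\det D^2f>0$, so $\pm f$ is
strictly convex for one choice of sign. A point $p$ then lies in
$\Omega=\nabla f(\R^2)$ if and only if $\pm(f(x)-p\cdot x)\to+\infty$ as
$|x|\to\infty$. This condition on $p$ is preserved by convex combinations.
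\end{proof}

\section{Distance estimates}\label{sec-distance}

We need to know that certain long arcs in $\Omega$ are almost as short as their
chords, where the {\em chord\/} of an arc is the geodesic segment joining its end
points. A closed form of norm at most one can certify this. Our form is defined only
outside a compact set, and the next lemma keeps the chord away from that set.

\begin{lem}\label{lem-chord}
Let $K\subset\Omega$ be compact, and let $\eta$ be a closed $1$-form on
$\Omega\setminus K$ of hyperbolic norm at most $1$. Suppose that a smooth arc
$\gamma:[0,1]\to\Omega\setminus K$ satisfies
$$
\ell(\gamma)\le\int_\gamma\eta+\epsilon,\qquad\text{where}\quad
e^\epsilon<\cosh d(\gamma,K).
$$
Then the chord of $\gamma$ lies in $\Omega\setminus K$ and is homotopic there to
$\gamma$ with fixed end points. Consequently,
$$
\int_\gamma\eta\le d(\gamma(0),\gamma(1))\le\int_\gamma\eta+\epsilon .
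$$
\end{lem}

\begin{proof}
Let $\gamma_t=\gamma|_{[0,t]}$. Its chord $\gamma_t^*$ lies in $\Omega$ by convexity.
As long as the chords $\gamma_s^*$, $s\le t$, miss $K$, the paths formed by
$\gamma_s^*$ and $\gamma|_{[s,t]}$ give a homotopy from $\gamma_t$ to $\gamma_t^*$ in
$\Omega\setminus K$. Since $\ell(\gamma_t)-\int_{\gamma_t}\eta$ is nondecreasing in
$t$, we then have
\begin{equation}\label{eqn-short}
\ell(\gamma_t)-\epsilon\le\int_{\gamma_t}\eta=\int_{\gamma_t^*}\eta
\le\ell(\gamma_t^*).
\end{equation}
It therefore suffices to show that no chord $\gamma_t^*$ meets $K$.

Otherwise, let $t>0$ be the first time that this happens. Put $A=\gamma(0)$ and
$B=\gamma(t)$, and take $Q\in K\cap\gamma_t^*$. The line perpendicular to $\gamma_t^*$
at $Q$ separates $A$ from $B$, so it meets $\gamma_t$ at a point $Y$. By
(\ref{eqn-short}) and continuity,
$$
d(A,Y)+d(Y,B)\le\ell(\gamma_t)\le d(A,Q)+d(Q,B)+\epsilon .
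$$
As $d(Y,B)\ge d(Q,B)$, we obtain $d(A,Y)\le d(A,Q)+\epsilon$. The hyperbolic
Pythagorean theorem now gives
$$
\cosh d(Y,Q)=\frac{\cosh d(A,Y)}{\cosh d(A,Q)}\le e^\epsilon<\cosh d(\gamma,K),
$$
which is impossible because $Y\in\gamma$ and $Q\in K$.
\end{proof}

Fix $R_0$ such that $|\phi|\ge1$ for $|z|\ge R_0$. In this region $\phi$ has a
holomorphic square root $\sqrt\phi=z^m(1+O(1/z))$, and
$$
\eta=2\re\bigl(\sqrt\phi\,dz\bigr)
$$
is a closed form. By (\ref{eqn-metric}), $u^*g=\eta^2+(\sqrt H-\sqrt L)^2|dz|^2$.
Moreover $\sqrt H-\sqrt L\le J$, since $H\ge1$. Every arc $C$ in $|z|>R_0$ therefore
satisfies
\begin{equation}\label{eqn-length}
\int_C|\eta|\le\ell(u(C))\le\int_C|\eta|+\int_CJ\,|dz| .
\end{equation}

On the circle $z=re^{i\theta}$ we have $\eta=-2r^k(\sin k\theta+O(1/r))\,d\theta$, and
the $\theta$-derivative of the error term is also $O(1/r)$. For large $r$, this
restriction of $\eta$ thus has exactly $2k$ zeros $z_j$, $j\in\mathbb Z/2k$, with
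$\arg z_j\to j\pi/k$. It has sign $(-1)^{j+1}$ on the counterclockwise arc $C_j$ from
$z_j$ to $z_{j+1}$. Put
$$
p_j=u(z_j),\qquad \mu_j=\int_{C_j}|\eta|=(-1)^{j+1}\int_{C_j}\eta,\qquad
K_R=u(\{|z|\le R\}).
$$
The points $p_j$ and the numbers $\mu_j$ depend on $r$, and $\mu_j\to\infty$ as
$r\to\infty$.

\begin{cor}\label{cor-dist}
Along some sequence of radii $r\to\infty$, the following hold.
\begin{enumerate}
\item $d(p_j,p_{j+1})=\mu_j+o(1)$ for every $j$.
\item For each $R\ge R_0$, the closed broken geodesic $p_0p_1\cdots p_{2k-1}p_0$
eventually misses $K_R$ and has winding number $1$ about every point of $K_R$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\epsilon(r)=\int_{|z|=r}J\,|dz|$. Since
$\int_0^\infty\epsilon(r)\,dr=\operatorname{Area}(\Omega)$ is finite,
$\epsilon(r)\to0$ along some sequence $r\to\infty$. Fix $R\ge R_0$, and transport
$(-1)^{j+1}\eta$ to $\Omega\setminus K_R$ by $u$. By (\ref{eqn-length}), this form has
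norm at most $1$, and $\ell(u(C_j))\le\mu_j+\epsilon(r)$. For $r\ge R+1$, the arc
$u(C_j)$ avoids the fixed neighborhood $u(\{|z|<R+1\})$ of $K_R$, so its distance from
$K_R$ has a positive lower bound. Hence Lemma~\ref{lem-chord} eventually applies to
each $u(C_j)$. It gives (1), and shows that the broken geodesic is homotopic to
$u(\{|z|=r\})$ in $\Omega\setminus K_R$. This implies (2), as $u$ is an orientation
preserving embedding.
\end{proof}

\section{The image of the embedding}\label{sec-image}

A conformal automorphism of $\Cplx$ does not change the image of $u$. In
Theorem~\ref{thm-intro} we may therefore assume that
$$
\Phi=(z^{2k}-cz^k)\,(dz/z)^2,\qquad c=a+ib .
$$
The substitution $z\mapsto e^{i\pi/k}z$ changes $c$ to $-c$, so we may also assume
that $b\ge0$, that is, $2\nu=\pi b/k$. Theorem~\ref{thm-intro} is thus a consequence of
the following statement.

\begin{thm}\label{thm-main}
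Suppose that $\phi=z^{2m}-(a+ib)z^{m-1}$, and let $\omega=e^{2\pi i/k}$. After an
isometry, $\Omega$ is the open ideal polygon with vertices $\omega^j$ and
$\omega^je^{i\alpha}$, $0\le j\le m$, where $\alpha\in(0,2\pi/k)$ is determined by
$$
\tan\frac\alpha2=\frac{\sin(\pi/k)}{\cos(\pi/k)+e^{\pi b/k}} .
$$
\end{thm}

\begin{proof}
Normalize $u$ so that $u(0)=0$. Let $r\to\infty$ along a subsequence of the radii of
Corollary~\ref{cor-dist} for which each $p_j$ converges to a point $\xi_j$ of the
closed disc.

We first identify $\Omega$, without using symmetry. By Corollary~\ref{cor-dist}(2),
the convex hull of the $p_j$ eventually contains any given $K_R$, and by convexity it
lies in $\Omega$. Passing to the limit in the Klein model, we see that the convex hull
$P$ of the $\xi_j$ satisfies $\Omega\subset P\subset\overline\Omega$. So $\Omega$ is
the interior of $P$. If $P$ has $n\le2k$ vertices, with interior angles $\theta_i$, then
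Lemma~\ref{lem-image} and the Gauss--Bonnet formula give
$$
(2k-2)\pi=\operatorname{Area}(P)=(n-2)\pi-\sum\theta_i .
$$
Hence $n=2k$ and all the angles vanish: the $\xi_j$ are distinct ideal points. By
Corollary~\ref{cor-dist}(2) again, the geodesic $\xi_j\xi_{j+1}$ misses the interior of
every $K_R$, so it is a side of $P$. As the winding number is $+1$, the vertices
$\xi_0,\dots,\xi_{2k-1}$ are in counterclockwise order.

We next use the symmetry. The maps $u(\omega z)$ and $u(z)$ have the same Hopf
differential and both send $0$ to $0$, so by uniqueness they differ by a rotation of
the disc. Since $u_z(0)\ne0$, differentiation at $0$ shows that
$u(\omega z)=\omega u(z)$. The form
$$
\sqrt\phi\,dz=z^k\sqrt{1-cz^{-k}}\;\frac{dz}z
=\Bigl(z^k-\frac c2+O(z^{-k})\Bigr)\frac{dz}z
$$
is invariant under $z\mapsto\omega z$. Thus $z_{j+2}=\omega z_j$,
$p_{j+2}=\omega p_j$ and $\mu_{j+2}=\mu_j$, and
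\begin{equation}\label{eqn-residue}
k(\mu_1-\mu_0)=\int_{|z|=r}\eta=2\re(-\pi ic)=2\pi b .
\end{equation}
After a rotation of the disc, $\xi_{2j}=\omega^j$ and $\xi_{2j+1}=\omega^je^{i\alpha}$
for some $\alpha\in(0,2\pi/k)$.

To find $\alpha$, recall the distance formula in the Poincar\'e disc,
\begin{equation}\label{eqn-sinh}
\sinh\frac{d(p,q)}2=\frac{|p-q|}{\sqrt{(1-|p|^2)(1-|q|^2)}} .
\end{equation}
Since $|p_2|=|p_0|$, it gives
$$
\frac{|p_2-p_1|}{|p_1-p_0|}=\frac{\sinh\frac12d(p_1,p_2)}{\sinh\frac12d(p_0,p_1)} .
$$
The right side tends to $e^{\pi b/k}$, by Corollary~\ref{cor-dist}(1),
(\ref{eqn-residue}) and $\mu_j\to\infty$. Therefore
$$
e^{\pi b/k}=\frac{|\omega-e^{i\alpha}|}{|e^{i\alpha}-1|}
=\frac{\sin(\pi/k-\alpha/2)}{\sin(\alpha/2)}
=\sin\frac\pi k\,\cot\frac\alpha2-\cos\frac\pi k ,
$$
and the formula for $\alpha$ follows.
\end{proof}

Without symmetry, the same argument recovers the polygon theorem of \cite{HTTW} in
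even degree, together with the residue formula of \cite{Gupta}.

\begin{cor}
For every monic polynomial $\phi$ of degree $2k-2\ge2$, the image $\Omega$ is an open
ideal $2k$-gon. Its vertices can be numbered counterclockwise so that, for large $r$,
$$
\sum_{j=0}^{2k-1}(-1)^{j+1}\log|\xi_{j+1}-\xi_j|=\re\int_{|z|=r}\sqrt\phi\,dz .
$$
\end{cor}

\begin{proof}
The first assertion was proved above. The right side of the formula is independent of
$r$ and equals $\frac12\sum(-1)^{j+1}\mu_j$. By Corollary~\ref{cor-dist}(1), it is the
limit of $\sum(-1)^{j+1}\log\sinh\frac12d(p_j,p_{j+1})$. In this sum the denominators
of (\ref{eqn-sinh}) cancel, and what remains tends to the left side.
\end{proof}

We close with the meaning of $\nu$, which was not needed to determine the image.

\begin{rem}\label{rem-tree}
The $\R$-tree $T$ of $\Phi$ is the leaf space of the vertical foliation, with the
metric induced by $|\re\sqrt\Phi|$. Its vertices come from the zeros of $\Phi$, and
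arcs transverse to the foliation embed isometrically in it. Following \cite{AW}, for
$\phi=z^{2m}-cz^{m-1}$ consider the $k$ segments $z=t\rho$, $0\le t\le1$, where
$\rho^k=c$. On them $\sqrt\Phi=\pm ic\sqrt{t^{k-2}(1-t^k)}\,dt$. If $b\ne0$, they are
transverse to the foliation, and the substitution $s=t^{k/2}$ shows that each has
measure
$$
\frac{2|b|}k\int_0^1\sqrt{1-s^2}\,ds=\frac{\pi|b|}{2k}=\nu .
$$
By symmetry, one segment leaves the origin in each of the $k$ sectors between the
vertical trajectories issuing from it. Their images in $T$ therefore form a star with
$k$ arms of length $\nu$, which contains every vertex. These arms are the finite edges
of $T$; for $m=1$ they are the two halves of its only finite edge. If $b=0$, the star
collapses to a point and $\Omega$ is the regular polygon found by Shi and Tam.
\end{rem}

\end{document}
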